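\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage{fullpage}

\title{\vspace{-0.8cm}Cycle lengths in Hamiltonian graphs with linear independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{DEF}[THM]{Definition}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}

\newenvironment{pfof}[1]{\noindent{\bf Proof of #1.}}{\qed\medskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\maketitle

\begin{abstract}
A Hamiltonian graph on $n$ vertices with independence number $k$ is forced to be pancyclic only when $n$ is quadratic in $k$. Keevash and Sudakov asked whether $n\ge ck$ already forces a cycle of length $n-1$, and hence cycles of all lengths from $ck$ to $n$. We prove an asymptotic form of this statement under the linear hypothesis: for every $\eps>0$ there is a constant $c$ such that all lengths from $ck$ to $n-ck^{1/2+\eps}$ occur. In particular, every Hamiltonian graph misses only $O(k)$ cycle lengths, which is best possible.
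\end{abstract}

\section{Introduction}

A graph on $n$ vertices is {\em Hamiltonian} if it has a cycle through all of its vertices, and {\em pancyclic} if it has cycles of all the lengths $3,\dots,n$. The second property looks much stronger than the first, but the usual sufficient conditions seldom tell them apart. The model result is the theorem of Bondy \cite{Bondy1} that minimum degree at least $n/2$ forces pancyclicity in every graph other than $K_{n/2,n/2}$. It led to his metaconjecture \cite{Bondy2} that nearly every natural condition for Hamiltonicity behaves in this way.

Many of the problems raised by the metaconjecture involve the {\em independence number} $\alpha(G)$, the largest size of a set of vertices which spans no edge. Chv\'atal and Erd\H{o}s \cite{ChEr} proved that a graph on at least three vertices is Hamiltonian if its connectivity is at least $\alpha(G)$, and Jackson and Ordaz \cite{JaOr} conjectured that strict inequality gives pancyclicity. Following approximate results in \cite{KeSu, DMS2}, this was proved for large graphs by Letzter \cite{Letzter}; see also \cite{LYZ}.

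We are concerned with the cycle lengths of a graph $G$ with $\alpha(G)\le k$ which is already known to be Hamiltonian. Erd\H{o}s \cite{Erdos} showed that such a graph is pancyclic once it has $n\ge 4k^4$ vertices, and conjectured that the right exponent is $2$. The lower bound comes from a ring of cliques. Take $k\ge2$ disjoint cliques of order $s\ge3$, arrange them cyclically, and join each to the next by one edge, these $k$ edges being disjoint. This graph is Hamiltonian, has $n=sk$ vertices and independence number $k$, and has no cycle of length strictly between $s$ and $2k$. The exponent in Erd\H{o}s's theorem was lowered to $3$ by Keevash and Sudakov \cite{KeSu}, to $7/3$ by Lee and Sudakov \cite{LeSu}, and to $11/5$ by Dankovics \cite{Dankovics}. Finally Dragani\'c, Munh\'a Correia and Sudakov \cite{DMS1} showed that $n\ge(2+o(1))k^2$ suffices.

The ring of cliques only lacks lengths below $2k$, however small $s$ is. Keevash and Sudakov \cite{KeSu} suggested that a quadratic number of vertices is not needed for long cycles at all. They asked whether there is a constant $c$ such that $n\ge ck$ guarantees a cycle of length $n-1$. Applied repeatedly, this would give every length from $ck$ to $n$. The question was the motivation for the main step in \cite{LeSu}, and it is raised again in \cite{DMS1, Letzter}. The path shortening lemma of \cite{DMS1} gives a cycle of length $n-1$ when $n>2k^2+2k$. For smaller $n$ it shortens a cycle by an uncontrolled amount $O(k^2/n)$, and when $n$ is linear in $k$ this is of the same order as the trivial bound $2k$.

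Our main theorem shows that the linear hypothesis does give all of the predicted lengths, apart from a short window at the top.

\begin{THM}\label{thm_main}
For every $\eps>0$ there is a constant $c$ such that the following holds for every positive integer $k$. If $G$ is a Hamiltonian graph on $n$ vertices with $\alpha(G)\le k$, then $G$ contains a cycle of length $\ell$ for every integer $\ell$ with
\[ ck\le \ell\le n-ck^{1/2+\eps}. \]
\end{THM}

The ring of cliques shows that the lower end of this range is best possible up to the constant. We stress that the question of Keevash and Sudakov itself is not settled here, since it asks for the term $ck^{1/2+\eps}$ to be removed altogether. On the other hand, we know of no earlier published result which guarantees a cycle of any prescribed length other than $n$ when $n$ is a constant multiple of $k$.

Theorem \ref{thm_main} also gives a quantitative version of Bondy's metaconjecture, with no assumption relating the order of the graph to its independence number.

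\begin{THM}\label{thm_count}
There is an absolute constant $c$ such that every Hamiltonian graph $G$ on $n$ vertices has cycles of at least $n-c\,\alpha(G)$ different lengths.
\end{THM}

This is again tight up to the constant, since for $s<2k$ the ring of cliques has exactly $n-2k+s-1$ cycle lengths. For comparison, Buci\'c, Gishboliner and Sudakov \cite{BGS} proved that a Hamiltonian graph of minimum degree at least three has $n^{1-o(1)}$ cycle lengths.

In Section \ref{section_lengths} we state a theorem about paths and deduce both results from it. Sections \ref{section_structural} and \ref{section_proof} contain its proof. Logarithms are to base $2$, and we have not tried to optimize constants or powers of logarithms.

\section{Cycle lengths}\label{section_lengths}

Let $P$ be a path in a graph $G$. We write $|P|$ for its number of vertices, and $\alpha(P)$ for the independence number of $G[V(P)]$. A {\em rerouting} of $P$ is a path $P'$ in $G[V(P)]$ with the same endpoints as $P$, and its {\em loss} is $|P|-|P'|$. Let $S(P)$ be the set of losses of all reroutings of $P$. Vertex-disjoint subpaths $P_1,\dots,P_t$ of $P$ can be rerouted independently, so
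\begin{equation}\label{eq_sum}
S(P_1)+\dots+S(P_t)\subseteq S(P).
\end{equation}
The next two sections are devoted to the following theorem.

\begin{THM}\label{thm_path}
Let $1/2<\beta<1$ and $0<\delta<1-\beta$. There is a constant $K$ with the following property. If $P$ is a path on $m$ vertices with $\alpha(P)\le m/K$, then $S(P)$ contains all the integers in $[\lambda,\lambda+m^{\beta-\delta}]$, for some integer $0\le\lambda\le m^{\beta+\delta}$.
\end{THM}

As in \cite{DMS1}, we reach a given length by shortening one part of the cycle in small steps, and using a second part for the final correction. Both parts are supplied by Theorem \ref{thm_path}, with different values of $\beta$.

\medskip

\begin{pfof}{Theorem \ref{thm_main}}
We may assume that $\eps<1/2$. Let $\delta=\eps/5$. Let $K$ be a large integer for which Theorem \ref{thm_path} holds both with $\beta=1/2+\delta$ and with $\beta=1/2+4\delta$, and put $m=Kk$ and $r=m^{1/2+3\delta}$. Every path $P$ on $m$ vertices in $G$ has $\alpha(P)\le m/K$, and therefore has the following two properties.
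\begin{enumerate}[(i)]
  \setlength{\itemsep}{1pt}\setlength{\parskip}{0pt}
\item $S(P)$ contains a positive integer which is at most $m^{1/2+2\delta}+1\le r$.
\item $S(P)$ contains all the integers in $[\lambda,\lambda+r]$, for some integer $0\le\lambda\le m^{1/2+\eps}$.
\end{enumerate}

We show that $c=2K$ works. Let $\ell$ be as in the statement, so that $2m\le\ell\le n-m^{1/2+\eps}$. Fix a subpath $P_0$ of a Hamilton cycle with $|P_0|=m$, and let $\lambda$ be given by (ii) for $P_0$. Among the cycles which contain $P_0$ and have length at least $\ell+\lambda$, let $C$ be a shortest one; the Hamilton cycle shows that such cycles exist. Since $|C|\ge2m$, there is a subpath of $C$ on $m$ vertices which is disjoint from $P_0$. By (i) we can reroute it so as to shorten $C$ by at least $1$ and at most $r$. The choice of $C$ then implies that $|C|-r<\ell+\lambda$. Hence $|C|-\ell$ lies in $[\lambda,\lambda+r]$, and rerouting $P_0$ with this loss gives a cycle of length $\ell$.
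\end{pfof}

\begin{pfof}{Theorem \ref{thm_count}}
Apply Theorem \ref{thm_main} with $\eps=1/4$ and $k=\alpha(G)$. At most $ck+ck^{3/4}\le2ck$ of the integers $1,\dots,n$ fall outside the range given there.
\end{pfof}

\section{A structural lemma}\label{section_structural}

If we cut a cycle in several places and reconnect the pieces by chords, we usually obtain many cycles rather than one. In graphs of large girth, any useful modification has to involve many chords, and it is hard to keep track of how the pieces fit together. In this section we remove this difficulty. We set aside part of the path in advance, and show that it can repair any small modification made in the remainder.

Throughout this section we fix $1/2<\beta<1$ and $0<\gamma\le1$, and a path $P$ on $m$ vertices, where $m$ is large in terms of $\beta$ and $\gamma$. Constants implied by $O(\cdot)$ may depend on $\beta$ and $\gamma$. We put $L=\lfloor m^\beta\rfloor$ and make two assumptions.
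\begin{enumerate}[({A}1)]
  \setlength{\itemsep}{1pt}\setlength{\parskip}{0pt}
\item $\alpha(P)\le\gamma m/16000$.
\item $P$ contains $N\ge m/(4L)$ vertex-disjoint subpaths $B_1,\dots,B_N$, called {\em blocks}, each of which satisfies $|B_i|=L$ and $\alpha(B_i)\ge\gamma L$.
\end{enumerate}
The blocks are numbered in their order along $P$. Let $u=\lfloor\gamma L/3\rfloor$ and $h=\lceil\log^{32}m\rceil$. Then $u\ge\gamma L/4$, and so
\begin{equation}\label{eq_alpha}
\alpha(P)\le Nu/1000.
\end{equation}
Since $m/(4L)\le N\le m/L$ and $1/2<\beta<1$, both $N$ and $u/N$ exceed a fixed positive power of $m$. In particular, they are much larger than any fixed power of $\log m$.

We will need two standard facts about short cycles. In a multigraph, a loop is a cycle of length one and contributes two to the degree, and a pair of parallel edges is a cycle of length two.

\begin{PROP}\label{prop_short}
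Let $1\le v\le m$.
\begin{enumerate}[(i)]
  \setlength{\itemsep}{1pt}\setlength{\parskip}{0pt}
\item A multigraph with $v$ vertices and at least $2v$ edges has a cycle of length at most $3\log m$.
\item A graph with $v$ vertices and independence number less than $v/4$ has an odd cycle of length at most $3\log m$.
\end{enumerate}
\end{PROP}
\begin{proof}
For (i), repeatedly delete vertices of degree at most two. The number of edges stays at least twice the number of vertices, so we end with a non-empty multigraph of minimum degree at least three. Let $r=\lfloor\log m\rfloor+1$. If there were no cycle of length at most $2r$, then at least $2^r>m$ paths of length $r$ would start at a given vertex, and they would all end at different vertices.

For (ii), suppose that there is no such odd cycle. Let $V_i$ be the ball of radius $i$ around some vertex, and take the least $i$ with $|V_{i+1}|\le2|V_i|$. Then $i\le\log m$, so $V_i$ induces a bipartite graph and contains an independent set of size at least $|V_{i+1}|/4$. Keep this set, delete $V_{i+1}$, and repeat. This produces an independent set of size at least $v/4$, a contradiction.
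\end{proof}

In each block choose an independent set of size $3u$, and divide it, in the order of $P$, into a {\em left}, a {\em middle} and a {\em right zone} of $u$ vertices each. The {\em interior} of a block is the subpath lying strictly between its left zone and its right zone. Two zones are {\em linked} if $G$ contains a matching of size $h$ between them. Working with independent sets inside intervals, and with pairs of chords between two intervals, goes back to Lee and Sudakov \cite{LeSu}.

\begin{PROP}\label{prop_zones}
A family of zones, no two of which are linked, has at most $N/500$ members.
\end{PROP}
\begin{proof}
Suppose that the family has $t$ members. For each two of them, delete the vertices of a maximal matching between them. We delete at most $2h\binom{3N}{2}\le Nu/1000$ vertices, and what remains of the zones is an independent set. By \eqref{eq_alpha}, we have $tu\le Nu/500$.
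\end{proof}

Call the blocks with odd index {\em red}. Let $R$ be the graph on the red blocks in which two blocks are adjacent if their middle zones are linked. By Proposition \ref{prop_zones}, it has at most $N/500$ components. Adding the edges $B_{i-1}B_{i+1}$ for all even $i<N$ would make $R$ connected. Hence there is a set $I$ of at most $N/500$ even indices $i<N$ for which adding these edges already does so. A block $B_i$ is {\em free} if $i<N$ is even and $i\notin I$. There are at least $N/3$ free blocks.

\begin{DEF}
Let $\cT$ be a set of blocks. A {\em linkage} of $\cT$ is a collection of $|\cT|$ vertex-disjoint paths of $G$ which use only vertices of blocks in $\cT$, and whose endpoints are the $2|\cT|$ endpoints of these blocks.
\end{DEF}

The point of the following lemma is that the linkage may pair up the endpoints in any way at all. Its proof patches cycles together using two chords at a time, as in Karp \cite{Karp}. Monotone families of chords are used in a similar way in \cite{GKN, BGS}.

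\begin{LEMMA}\label{lemma_structural}
Let $\cT$ be a non-empty set of at most $\log^7m$ free blocks. For every linkage of $\cT$, there is a rerouting of $P$ with loss at most $3L|\cT|$ which contains all the paths of the linkage, and no other vertex of a block in $\cT$.
\end{LEMMA}
\begin{proof}
Close $P$ into a cycle by an auxiliary edge $e$. Deleting the blocks of $\cT$ from this cycle leaves $|\cT|$ arcs, each of which contains a red block. Replace the blocks of $\cT$ by the linkage. This gives a union of $r\le|\cT|$ disjoint cycles, each containing at least one of the arcs.

Every red block lies on one of these cycles, and for $i\in I$ the blocks $B_{i-1}$ and $B_{i+1}$ lie on the same cycle. By the choice of $I$, we can therefore find a tree on the $r$ cycles in which each edge is represented by an edge of $R$, joining red blocks on the two corresponding cycles.

Consider one edge of this tree, and a matching of size $h$ between its two red blocks. By the Erd\H{o}s--Szekeres theorem \cite{ErSz}, at least $\sqrt h$ of the matching edges meet the two blocks in the same order or in opposite orders. Group consecutive ones into $q=\lfloor\sqrt h/2\rfloor$ pairs. Each pair $xy,x'y'$ determines two subpaths of $P$, one from $x$ to $x'$ in the first block and one from $y$ to $y'$ in the second, and the resulting $2q$ subpaths are vertex-disjoint.

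For each edge of the tree, choose one of its $q$ pairs uniformly and independently. Between two families of $2q$ disjoint subpaths there are at most $4q$ intersections, since each intersection begins at the first vertex of one of the subpaths. Thus the subpaths chosen for two given tree edges meet with probability at most $4/q$. As $4r^2<q$, there is a choice in which all the chosen subpaths are vertex-disjoint.

Now go through the edges of the tree one at a time. If $xy,x'y'$ is the chosen pair, delete the edges and inner vertices of its two subpaths, and add $xy$ and $x'y'$. Because we are following a tree, the two subpaths lie on different cycles at this moment, and the operation turns those two cycles into one. We end with a single cycle. Only red blocks have been altered, so it contains $e$ and the linkage. Deleting $e$ gives the required rerouting, with loss at most $L|\cT|+2L(r-1)$.
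\end{proof}

Our second task is to find linkages which leave prescribed blocks almost empty, so that their vertices can be used for other purposes. Among the left and right zones of the free blocks, take a maximal family with no two members linked. Call a block containing a member of this family a {\em hub}. There are at most $N/500$ hubs. If $B$ is a free block and not a hub, then each of its left and right zones is linked to a zone of some hub; fix one such hub for each. In this way $B$ becomes an edge, possibly a loop, of a multigraph $H$ whose vertices are the hubs.

Let $H_0$ be a maximal set of edges of $H$ containing no cycle of length at most $3\log m$. (This is the greedy spanner of \cite{ADDJS}.) By Proposition \ref{prop_short}(i) we have $|H_0|\le N/250$. Call a free block {\em spare} if it is neither a hub nor a member of $H_0$. There are at least $N/4$ spare blocks, and each of them forms a cycle of length at most $3\log m$ with edges of $H_0$.

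\begin{LEMMA}\label{lemma_vacate}
Let $\cB$ be a set of at most $\log^6m$ spare blocks. There is a set $\cT$ of at most $6|\cB|\log m$ free blocks, whose spare members are exactly those of $\cB$, and a linkage of $\cT$ which avoids the interior of every block in $\cB$.
\end{LEMMA}
\begin{proof}
For each block of $\cB$ take its short cycle in $H$, and let $E$ be the symmetric difference of the edge sets of these cycles. Then $\cB\subseteq E\subseteq\cB\cup H_0$, and every hub has even degree in $E$. Let $\cT$ consist of the blocks in $E$ and the hubs incident with them. Clearly $|\cT|\le6|\cB|\log m$.

For each $B\in E$, choose one edge of $G$ from its left zone and one from its right zone to the corresponding hubs. As $h>4|E|$, we can choose these edges greedily so that they form a matching. In each $B\in E$, keep the subpath from the first vertex of $B$ to the chosen vertex of the left zone, and the subpath from the chosen vertex of the right zone to the last vertex of $B$. A hub in $\cT$ contains an even number of chosen vertices, say $z_1,\dots,z_{2t}$ in this order. In this hub, keep the subpath from the first vertex to $z_1$, the subpaths from $z_{2i}$ to $z_{2i+1}$ for $1\le i<t$, and the subpath from $z_{2t}$ to the last vertex.

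The kept subpaths and the matching form a graph in which the endpoints of the blocks of $\cT$ have degree one, and all other vertices have degree two. It has no cycle, because each matching edge has an end in a block of $E$, from which a kept subpath leads to an endpoint of that block. So it is a linkage of $\cT$, and it avoids the interior of every block in $E$.
\end{proof}

\section{Proof of Theorem \ref{thm_path}}\label{section_proof}

We first prove the theorem under the assumptions (A1) and (A2), keeping the notation of the previous section. We then remove (A2) by passing to shorter and shorter subpaths.

A {\em switch} is a cycle of $G$ with two distinguished vertices, its {\em terminals}. These divide it into a {\em long arc} and a {\em short arc}, and the {\em gain} of the switch is the difference between their lengths. Switches are a simple form of the adjusters of Liu and Montgomery \cite{LiMo}. Our aim is a rerouting of small loss which passes through the long arcs of several switches, whose gains have all small integers as subset sums.

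To attach the switches to the path, consider the union of the middle zones of the spare blocks. It has at least $Nu/4$ vertices, so by \eqref{eq_alpha} a maximal matching in it has at least $Nu/9$ edges. Each of these edges joins two different blocks. Divide the spare blocks into {\em body blocks} and {\em port blocks} so that at least half of the matching edges join a body block to a port block. Let $W$ be the set of the ends of these edges which lie in body blocks, so that $|W|\ge Nu/18$. The {\em port} of a vertex $w\in W$ is its partner in the matching.

\begin{LEMMA}\label{lemma_switch}
Let $\cX$ be a set of at most $\log^6m$ spare blocks, and let $d$ be an integer with $0\le d\le L/\log^2m$. There are $2N$ vertex-disjoint switches, each with the following properties.
\begin{enumerate}[(i)]
  \setlength{\itemsep}{1pt}\setlength{\parskip}{0pt}
\item It lies in the interiors of at most $6\log m$ body blocks, none of which is in $\cX$.
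\item Its terminals are in $W$, and their ports lie in blocks which are not in $\cX$.
\item Its gain is $1$ if $d=0$, and is between $d$ and $d\log^2m$ if $d\ge1$.
\end{enumerate}
\end{LEMMA}
\begin{proof}
Let $W'$ be the set of those $w\in W$ for which neither $w$ nor its port lies in a block of $\cX$. Then $|W'|\ge|W|-u|\cX|\ge Nu/20$. We find the switches one at a time.

Suppose first that $d=0$. The switches found so far will use at most $6N\log m$ vertices, so more than $Nu/250\ge4\alpha(P)$ vertices of $W'$ are unused. By Proposition \ref{prop_short}(ii), these contain an odd cycle of length at most $3\log m$. Two vertices at maximum distance on this cycle make it a switch of gain $1$.

Now let $d\ge1$. In each block, divide the vertices of $W'$ into consecutive groups of size $3d$, discarding fewer than $3d$ vertices. Since $d=o(u)$, we obtain at least $Nu/(61d)$ groups. Each group spans a subpath of the interior of its block, which we call a {\em segment}. The segments are vertex-disjoint, so at most $Nu/(150d)$ of them have more than $150dL/u$ vertices. Discard these. Each remaining segment has $O(d)$ vertices.

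Every switch will lie in at most $6\log m$ segments. Since $u/d\ge(\gamma/4)\log^2m$, the switches found so far occupy $o(Nu/d)$ segments, and at least $Nu/(150d)$ segments are still unused. For each unused segment, call the first $d$ and the last $d$ vertices of its group its two {\em tips}. Take a maximal family of tips with no edge between any two of them. Their union is independent, so by \eqref{eq_alpha} there are at most $Nu/(1000d)$ of them. Call a segment containing one of these tips a {\em centre}.

For each unused segment which is not a centre, choose an edge of $G$ from each of its two tips to a tip of a centre. These segments become the edges of a multigraph on the centres, which has at least twice as many edges as vertices. By Proposition \ref{prop_short}(i), it has a cycle of length at most $3\log m$. For each edge of this cycle, take the two chosen edges of $G$ and the subpath of the segment between their ends. At each centre on the cycle, join the two arriving edges by a subpath of the centre, which may be a single vertex. The result is a cycle $Q$ in $G$ which lies in at most $6\log m$ segments.

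The cycle $Q$ runs along some segment from one tip to the other, so $d+2\le|Q|=O(d\log m)$. Take as terminals the two ends of one of the chosen edges on $Q$. They belong to $W'$, and the gain is $|Q|-2$, which lies between $d$ and $d\log^2m$.
\end{proof}

\begin{PROP}\label{prop_sparse}
Under the assumptions {\rm(A1)} and {\rm(A2)}, the set $S(P)$ contains all the integers in $[\lambda,\lambda+L]$, for some integer $0\le\lambda\le L\log^8m$.
\end{PROP}
\begin{proof}
We proceed in rounds, and mark one switch in each round. Let $s$ be the sum of the gains of the switches marked so far, and let $\cX$ be the set of blocks used so far. Initially $s=0$ and $\cX=\emptyset$, and we stop as soon as $s\ge L$.

In each round, apply Lemma \ref{lemma_switch} with $d=\lfloor s/\log^2m\rfloor$. Regard each of the $2N$ switches as an edge joining the blocks which contain the ports of its two terminals. By Proposition \ref{prop_short}(i), at most $3\log m$ of them form a cycle in this multigraph. Retain these switches, and mark one of them. Add to $\cX$ the body blocks which they meet, and the port blocks on the cycle.

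Each of these port blocks contains exactly two ports of retained switches. In each such block, keep the subpath from the first vertex to the first port, and the subpath from the second port to the last vertex. Add the long arcs of the retained switches, and the edges joining their terminals to their ports. We obtain vertex-disjoint paths, one for each retained switch, whose endpoints are exactly the endpoints of these port blocks.

The gain $g$ of the marked switch is a positive integer with
\[ \frac{s}{2\log^2m}\le g\le s+1. \]
The upper bound shows, by induction, that the subset sums of the marked gains are exactly $0,1,\dots,s$. The lower bound shows that there are $O(\log^3m)$ rounds. Each round adds $O(\log^2m)$ blocks to $\cX$, so $|\cX|=O(\log^5m)$ throughout, and Lemma \ref{lemma_switch} does apply in every round.

When the rounds are over, apply Lemma \ref{lemma_vacate} to the set of body blocks in $\cX$. The resulting linkage avoids the interiors of these blocks and all the port blocks. Together with the paths built in the rounds, it therefore forms a linkage of a set $\cT\supseteq\cX$ of $O(\log^6m)$ free blocks. By Lemma \ref{lemma_structural}, this linkage extends to a rerouting of $P$ with loss $\lambda\le L\log^8m$ which uses no further vertex of a block in $\cT$.

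This rerouting contains the long arcs of the marked switches, and avoids the inner vertices of their short arcs. We may therefore replace any set of these long arcs by the corresponding short arcs. This gives all the losses $\lambda,\lambda+1,\dots,\lambda+s$.
\end{proof}

If (A2) fails, then many blocks themselves have small independence number, and we can look inside them. After a bounded number of such steps the subpaths are so short that their loss no longer matters. To deal with them we use a theorem of Fan \cite{Fan}, in the form given by Gao, Huo, Liu and Ma \cite[Theorem 1.2]{GHLM}.

\begin{THM}\label{thm_fan}
Let $x$ and $y$ be distinct vertices of a $2$-connected graph in which every other vertex has degree at least three. Then there are two paths from $x$ to $y$ whose lengths differ by one or two.
\end{THM}

\begin{LEMMA}\label{lemma_bottom}
If $Q$ is a path with $\alpha(Q)\le|Q|/4$, then $S(Q)$ contains two elements which differ by one or two. It also contains two elements whose difference is odd.
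\end{LEMMA}
\begin{proof}
The graph $G[V(Q)]$ is not $3$-colourable. A minimal subgraph $F$ of it which is not $3$-colourable is $2$-connected and has minimum degree at least three. Let $x$ and $y$ be the first and last vertices of $Q$ which lie in $F$. Any path from $x$ to $y$ in $F$ extends along $Q$ to a rerouting of $Q$, so the first claim follows from Theorem \ref{thm_fan}. For the second claim, repeat the argument with an odd cycle in place of $F$, and use its two arcs between $x$ and $y$.
\end{proof}

\begin{pfof}{Theorem \ref{thm_path}}
Choose a positive integer $j$ with $\beta^j\le\delta/2$. Let $\gamma_j=1/4$, and $\gamma_i=\gamma_{i+1}/16000$ for $0\le i<j$. Take $K\ge1/\gamma_0$ to be large in terms of $\beta$ and $\delta$. Since $m\ge K\alpha(P)\ge K$, the number $m$ is large too. Put $m_0=m$ and $m_{i+1}=\lfloor m_i^\beta\rfloor$.

A subpath $Q$ of $P$ is {\em $i$-rich} if $|Q|=m_i$ and $\alpha(Q)\le\gamma_im_i$. Thus $P$ is $0$-rich. For $i<j$, an $i$-rich path contains at least $m_i/(2m_{i+1})$ disjoint subpaths on $m_{i+1}$ vertices. Fix such a family, and call the path {\em $i$-good} if at least half of its members are not $(i+1)$-rich. An $i$-good path satisfies (A1) and (A2), with $m_i$ in place of $m$ and with $\gamma=\gamma_{i+1}$. An $i$-rich path which is not $i$-good contains at least $m_i/(4m_{i+1})$ disjoint $(i+1)$-rich paths.

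Suppose that $i<j$ and that we have at least $8^{-i}m/m_i$ disjoint $i$-rich paths, as we do for $i=0$. Either half of them are $i$-good, or they contain at least $8^{-i-1}m/m_{i+1}$ disjoint $(i+1)$-rich paths. Hence one of the following two cases occurs.

\medskip

\noindent{\bf Case 1.} For some $i<j$, there are at least $8^{-j}m/m_i$ disjoint $i$-good paths.

We have $m_1/m_{i+1}\le m/m_i$. This is an equality for $i=0$, and for $i\ge1$ it follows from $m_i/m_{i+1}\le2m_i^{1-\beta}\le m^{1-\beta}\le m/m_1$. So we can select $t=\lceil8^{-j}m_1/m_{i+1}\rceil$ of the $i$-good paths. Apply Proposition \ref{prop_sparse} to each of them, and add the resulting intervals using \eqref{eq_sum}. We find that $S(P)$ contains all the integers in $[\lambda,\lambda+tm_{i+1}]$, where
\[ tm_{i+1}\ge8^{-j}m_1\ge m^{\beta-\delta}\qquad\text{and}\qquad\lambda\le tm_{i+1}\log^8m\le2m_1\log^8m\le m^{\beta+\delta}. \]

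\noindent{\bf Case 2.} There are at least $8^{-j}m/m_j$ disjoint $j$-rich paths.

Here $m_j\le m^{\delta/2}$ and $1-\delta/2>\beta$, so there are at least $2m_1+1$ of these paths. Lemma \ref{lemma_bottom} applies to all of them. Among the first $2m_1$, we can find $m_1$ paths which each have two losses differing by the same number $g\in\{1,2\}$. One further path has two losses which differ by an odd number $g'\le m_j$. By \eqref{eq_sum}, there is an integer $0\le a\le(m_1+1)m_j$ such that $S(P)$ contains
\[ \{a,\,a+g,\,\dots,\,a+m_1g\}+\{0,g'\}. \]
For either value of $g$, this set contains all the integers in $[a+g',a+m_1]$. Since $a+g'\le m^{\beta+\delta}$ and $m_1-g'\ge m^{\beta-\delta}$, the theorem holds with $\lambda=a+g'$.
\end{pfof}

\section{Concluding Remarks}

We have shown that a Hamiltonian graph with $\alpha(G)\le k$ has cycles of all lengths from $ck$ to $n-ck^{1/2+\eps}$. By considering the subgraph induced by a longest cycle, we see that the same holds for an arbitrary graph, with $n$ replaced by the circumference.

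The main open problem is still to remove the window at the top, and so to answer the question of Keevash and Sudakov. The exponent $1/2$ comes from Lemma \ref{lemma_structural}, where cycles are merged by two chords whose ends are close together at both sides. If the chords form a random graph of bounded degree, then for a typical chord the nearest such partner is at distance of order $\sqrt n$. A smaller window will therefore need a way of merging cycles through longer configurations.

It would also be interesting to determine the constants. The ring of cliques suggests that, when $n/k$ is large, the lower end $ck$ in Theorem \ref{thm_main} can be replaced by $(2+o(1))k$. Some lower bound on $n/k$ beyond the bipartite threshold $2$ is necessary. Indeed, replace each clique in the ring by a $5$-cycle which is entered and left at adjacent vertices. The resulting Hamiltonian graph has $n=5k/2$ vertices and independence number $k$, and all of its cycles other than the $5$-cycles have length congruent to $n$ modulo $3$.

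\end{document}
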